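\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Curr}{\mathrm{Curr}}
\newcommand{\Flat}{\mathrm{Flat}_3}
\newcommand{\Mix}{\mathrm{Mix}_3}
\newcommand{\Blaschke}{\mathrm{Blaschke}}

\title{Limits of Blaschke metrics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
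Ouyang and Tamburelli proved that the boundary of the space of Blaschke metrics on a closed surface, taken among projectivized geodesic currents, is the space of mixed structures. We give a shorter proof. Montel's theorem and a count of areas replace geometric limits of cubic differentials, the structure theory of currents, and decay estimates for Wang's equation. The same argument determines the closure of the flat metrics defined by cubic differentials.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S$ be a closed oriented surface of genus at least two. The convex real projective structures on $S$ make up the $\SL(3,\R)$-Hitchin component \cite{Gol,CG}, a basic example of a higher Teichm\"uller space. Labourie \cite{Lab} and Loftin \cite{Lof01} used hyperbolic affine spheres to identify it with the bundle $\Q^3(S)$ of holomorphic cubic differentials over Teichm\"uller space. Each of these affine spheres induces a negatively curved metric $h$ on $S$, its Blaschke metric, whose length spectrum is recorded by a geodesic current $L_h$. Bonahon's description of the Thurston boundary \cite{Bon88} suggests looking for the projective limits of these currents. They were found by Ouyang and Tamburelli \cite{OT21}, and our purpose is to give a simpler proof of their result.

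\begin{bigthm}\label{thmA}
The map $h\mapsto[L_h]$ embeds the space $\Blaschke(S)$ of Blaschke metrics in $\Pp\Curr(S)$, and
\[
\overline{\Blaschke(S)}\setminus\Blaschke(S)=\Pp\Mix(S).
\]
\end{bigthm}

An element of $\Mix(S)$, called a mixed structure, is the sum of the current of a finite-area cubic differential on a subsurface and a measured lamination disjoint from that subsurface (Definition \ref{def:mix}). We also recover the companion theorem of \cite{OT21} on the space $\Flat(S)$ of metrics $|\phi|^{2/3}$, where $\phi\in\Q^3(S)$ is nonzero.

\begin{bigthm}\label{thmB}
The closure of the image of $\Flat(S)$ in $\Pp\Curr(S)$ is $\Pp\Mix(S)$.
\end{bigthm}

The only earlier proof we know is that of \cite{OT21}. It builds on the work of Duchin, Leininger and Rafi \cite{DLR} and of Ouyang \cite{Ouy} on quadratic differentials, and it was adapted to quartic differentials in \cite{OT23}. It has three substantial ingredients. The first is an extension of McMullen's theory of geometric limits \cite{McM} to cubic differentials, which involves Poincar\'e series and variations of eigenvalues of Hitchin representations. The second is the structure theorem for currents of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}. The third is an exponential decay estimate for solutions of Wang's equation. None of these is used here. We rely instead on three observations.

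\begin{enumerate}[(1)]
\item Rescale only once, so that the currents converge. The differentials then have bounded area, and Montel's theorem gives a limit $q$ on a Deligne--Mumford limit of the surfaces. The flat subsurface is simply the part where $q\not\equiv0$. A Fourier expansion shows that no area is lost in the collars, and this forces the rest of the limit current to be a lamination.
\item A Blaschke metric dominates the corresponding flat metric, and their areas differ by at most $2\pi|\chi(S)|$. By Fubini's theorem this already controls lengths. Flat and Blaschke metrics can therefore be handled in one argument (Theorem \ref{thm:limit}).
\item All mixed structures are realized by one surgery, which removes a regular polygon around each puncture and works for every order of zero or pole.
\end{enumerate}

Several ideas are borrowed. Mixed structures come from \cite{DLR}. Recognizing the laminar part by its self-intersection number, and the area bound in (2), are taken from \cite{Ouy,OT21}. The surgery in (3) is a variant of the insertion of thin cylinders in \cite{DLR,OT21}. Normal families and Fourier series on collars are standard tools for degenerating differentials; see for instance \cite{Lof04,RTZ}. Lemma \ref{lem:lengths} is an instance of the classical length--area method, and Lemma \ref{lem:split} adapts Otal's way of recovering cross-ratios from lengths \cite{Ota92}.

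\section{Geodesic currents}\label{sec:currents}

Fix a reference hyperbolic metric on $S$, so that $\Gamma=\pi_1(S)$ acts on $\Hh^2$. A \emph{current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\Hh^2$. The space $\Curr(S)$ of currents has the weak-$*$ topology. A current is \emph{carried by} a set $E\subset S$ if almost every geodesic projects into $E$.

A \emph{closed curve} is a nontrivial free homotopy class of loops, identified with its geodesic and with the associated current. The intersection number $i(\mu,\gamma)$ is the $\mu$-mass of the set of geodesics crossing an axis of $\gamma$, taken modulo translation by $\gamma$. We fix a filling closed curve $\gamma_0$, and write $\ell_m(\gamma)$ for the infimal length of $\gamma$ in a metric $m$. We use the following published facts.

\begin{enumerate}[(C1)]
\item The intersection number extends to a continuous, nonnegative, symmetric bilinear form on $\Curr(S)$. Measured laminations are exactly the currents with $i(\mu,\mu)=0$. The sets $\{\mu: i(\mu,\gamma_0)\le C\}$ are compact, and so is $\Pp\Curr(S)$ \cite{Bon86,Bon88}.
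\item A current is determined by the function $\gamma\mapsto i(\mu,\gamma)$ \cite{Ota90}. With (C1), this shows that if the functions $i(\mu_n,\cdot)$ converge pointwise on closed curves, then the currents $\mu_n$ converge.
\item A metric $m$ on $S$ that is smooth and negatively curved, or flat with cone angles greater than $2\pi$, has a Liouville current $L_m$. It satisfies $i(L_m,\gamma)=\ell_m(\gamma)$ and $i(L_m,L_m)=\frac\pi2\Area(m)$ \cite{Bon88,Ota90,BL}.
\item Two metrics as in (C3) with the same marked length spectrum are isometric by a map isotopic to the identity (\cite{Ota90} in the smooth case, \cite{Con} in general).
\end{enumerate}

Fact (C4) enters only at the very end, to tell points of $\Blaschke(S)$ apart from each other and from mixed structures.

We also recall that the geodesics asymptotic to, but different from, the axis of an element $a\in\Gamma$ form a null set for every current. Indeed, a fundamental domain for the action of $\langle a\rangle$ on those with a given endpoint has infinitely many disjoint translates inside a compact set.

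\section{Flat metrics and cubic differentials}\label{sec:flat}

\subsection{Flat structures on subsurfaces}

A cubic differential $q$ defines a flat metric $|q|^{2/3}$, whose area we denote by $\|q\|$. Near a point where $q$ has order $k\ge-2$, we have $q=z^kdz^3$ in a suitable coordinate. There the metric is a Euclidean cone of angle $2\pi(k+3)/3$, with polar coordinates $(r,\theta)$.

Let $\Sigma\subset S$ be a union of disjoint simple closed geodesics, and let $S'$ be a union of components of $S\setminus\Sigma$. We allow $S'=\emptyset$ and $S'=S$. A \emph{flat structure} on $S'$ is a complex structure whose ends are punctures, together with a holomorphic cubic differential $q$ that vanishes identically on no component and has poles of order at most two at the punctures. After an isotopy, we may assume that the polar coordinates at each puncture extend to a one-sided collar of the corresponding curve of $\Sigma$, that curve being $\{r=0\}$.

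For a path $c$ in $S$, let $|c|_q$ be the $|q|^{2/3}$-length of its part in $S'$; travel outside $S'$ costs nothing. For a closed curve $\gamma$ in $S$, let $\ell_q(\gamma)$ be the infimum of $|c|_q$ over its representatives.

Let $V\subset\Hh^2$ be a component of the preimage of $S'$. Its completion $\widehat V$ for the flat metric has one additional point $p_\beta$ for each boundary geodesic $\beta$ of $V$, a cone point of infinite angle. The space $\widehat V$ is complete, simply connected and locally $\mathrm{CAT}(0)$, hence $\mathrm{CAT}(0)$ \cite[II.4.1]{BH}. Write $d_q(\beta,\beta')$ for the distance from $p_\beta$ to $p_{\beta'}$.

Collapsing each half-plane of $\Hh^2\setminus V$ to the corresponding point $p_\beta$ does not increase lengths. So if $\gamma\in\Gamma$ preserves $V$, then $\ell_q(\gamma)$ is its translation length on $\widehat V$. If instead $\gamma$ crosses $\Sigma$, then
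\begin{equation}\label{eq:arcs}
\ell_q(\gamma)=\sum d_q(\beta,\beta').
\end{equation}
Here the sum has one term for each arc of $\gamma\cap S'$, and $\beta,\beta'$ are the boundary geodesics joined by a lift of that arc. Indeed, a lift of any representative must cross the same lifts of $\Sigma$ in the same order as the axis does, and nearly shortest arcs can be connected along $\Sigma$ at no cost.

\begin{lemma}\label{lem:core}
For all small $\delta>0$ there is a compact set $K\subset S'\setminus q^{-1}(0)$ such that $|c\cap K|_q\ge(1-\delta)\ell_q(\gamma)$ for every closed curve $\gamma$ and every representative $c$ of $\gamma$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that the $\delta$-balls about the zeros and punctures are disjoint cones. Let $K$ be the complement in $S'$ of the concentric open $\delta^2$-balls. Define $\psi\colon S\to S$ by
\[
\psi(r,\theta)=\Big(\frac{\max(r-\delta^2,0)}{1-\delta},\ \theta\Big)
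\]
in each $\delta$-ball, and as the identity elsewhere. This map is homotopic to the identity. It sends $S\setminus K$ into $q^{-1}(0)\cup(S\setminus S')$, and it stretches lengths in $K$ by at most $(1-\delta)^{-1}$. Thus $\ell_q(\gamma)\le|\psi\circ c|_q\le(1-\delta)^{-1}|c\cap K|_q$.
\end{proof}

The next definition isolates what we need to know about Blaschke metrics.

\begin{defi}
Let $(X_n,\phi_n)\in\Q^3(S)$, and let $m_n$ be a conformal metric on $X_n$ as in (C3). The sequence $(m_n,\phi_n)$ is \emph{asymptotically flat} if
\[
m_n\ge|\phi_n|^{2/3}\qquad\text{and}\qquad\Area(m_n)-\|\phi_n\|\to0.
\]
\end{defi}

\begin{lemma}\label{lem:lengths}
Let $(m_n,\phi_n)$ be asymptotically flat, and let $q$ be a flat structure on $S'$. Suppose that $|\phi_n|^{2/3}\to|q|^{2/3}$ uniformly on compact subsets of $S'$. Then $\ell_{m_n}(\gamma)\to\ell_q(\gamma)$ for every closed curve $\gamma$ with a representative in $S'$.
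\end{lemma}

\begin{proof}
Take $\delta$ and $K$ as in Lemma \ref{lem:core}. For large $n$ we have $m_n\ge(1-\delta)^2|q|^{2/3}$ on $K$, and so $\ell_{m_n}(\gamma)\ge(1-\delta)^2\ell_q(\gamma)$.

For the upper bound, choose a smooth immersed representative of $\gamma$ in $S'\setminus q^{-1}(0)$ of length less than $\ell_q(\gamma)+\delta$. Pushing it slightly to one side gives an immersion $c\colon[0,1]\times S^1\to S'\setminus q^{-1}(0)$ whose loops $c_t$ all satisfy the same bound. On the image of $c$ write $m_n=u_n^2|\phi_n|^{2/3}$, with $u_n\ge1$. Integrating over this image gives
\[
\int(u_n-1)^2|\phi_n|^{2/3}\le\int(u_n^2-1)|\phi_n|^{2/3}\le\Area(m_n)-\|\phi_n\|\to0.
\]
Therefore $u_n\circ c\to1$ in $L^2$, hence in $L^1$, and
\[
\ell_{m_n}(\gamma)\le\int_0^1|c_t|_{m_n}\,dt\longrightarrow\int_0^1|c_t|_q\,dt<\ell_q(\gamma)+\delta.\qedhere
\]
\end{proof}

\subsection{Currents from flat structures}

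The following surgery will both construct the current of a flat structure and realize all mixed structures.

\begin{prop}\label{prop:surgery}
Let $q$ be a flat structure on $S'$, and let $\lambda=\sum w_j\gamma_j$ be a weighted simple multicurve, possibly zero, disjoint from $S'$. There are nonzero $\phi_\epsilon\in\Q^3(S)$ such that, as $\epsilon\to0$,
\[
\|\phi_\epsilon\|\to\|q\|\qquad\text{and}\qquad\ell_{\phi_\epsilon}(\gamma)\to\ell_q(\gamma)+i(\lambda,\gamma)\quad\text{for every closed curve }\gamma.
\]
\end{prop}

\begin{proof}
By adding curves of weight zero, we may assume that $\Sigma=\bigcup\gamma_j$ and that every component of $S\setminus\Sigma$ outside $S'$ is a pair of pants. Give each of these pants the flat structure $\epsilon^3z^{-2}(z-1)^{-2}dz^3$ of the sphere punctured at $0,1,\infty$. Now all of $S\setminus\Sigma$ carries a cubic differential.

A puncture of order $k$ is the center of a regular $(k+3)$-gon of perimeter $\epsilon^2$, made of $k+3$ isosceles triangles with apex angle $2\pi/3$. For $k=-2$ this is one triangle with its two legs identified. When $\epsilon$ is small, these polygons are disjoint and contain no other singularities.

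Orient each $\gamma_j$, and orient the boundaries of the two adjacent polygons parallel to it. Consecutive sides of a polygon differ in direction by $2\pi/3$, so the cubic differential takes the same value on the unit tangent vectors of all its sides. Rotate each polygon about its center until this value is $1$.

The two polygons adjacent to $\gamma_j$ form, together with $\gamma_j$, an annulus. Replace this annulus by the cylinder
\[
\{0\le\operatorname{Im}\zeta\le w_j+\epsilon\}/\epsilon^2\Z\quad\text{with the differential }d\zeta^3,
\]
glued by arclength. Choose the twist so that the radial arcs crossing the annulus acquire length $w_j+O(\epsilon)$. By our choice of rotations, the differentials match along the sides. At each vertex the total angle is $5\pi/3+\pi=8\pi/3$, which is that of a simple zero. We obtain a holomorphic cubic differential $\phi_\epsilon$ on $S$, and $\|\phi_\epsilon\|=\|q\|+O(\epsilon^2)$.

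Fix $\gamma$, and take $\delta$ and $K$ as in Lemma \ref{lem:core}. For small $\epsilon$ the surgery does not touch $K$. Every representative of $\gamma$ crosses the $j$th cylinder at least $i(\gamma_j,\gamma)$ times, so
\[
\ell_{\phi_\epsilon}(\gamma)\ge(1-\delta)\ell_q(\gamma)+i(\lambda,\gamma).
\]
Conversely, $\gamma$ has a piecewise smooth representative $c$ with $|c|_q<\ell_q(\gamma)+\delta$ that meets each $\gamma_j$ exactly $i(\gamma_j,\gamma)$ times, always radially. (Use \eqref{eq:arcs} when $\gamma$ crosses $\Sigma$.) Its part in the pants has length $O(\epsilon)$, so
\[
\ell_{\phi_\epsilon}(\gamma)\le\ell_q(\gamma)+\delta+i(\lambda,\gamma)+O(\epsilon).\qedhere
\]
\end{proof}

Take $\lambda=0$. By (C1)--(C3), the Liouville currents of $|\phi_\epsilon|^{2/3}$ converge to a current $L_q$ that satisfies
\begin{equation}\label{eq:Lq}
i(L_q,\gamma)=\ell_q(\gamma)\ \text{ for all }\gamma,\qquad i(L_q,L_q)=\tfrac\pi2\|q\|.
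\end{equation}
The first identity characterizes $L_q$.

\begin{defi}\label{def:mix}
A \emph{mixed structure} is a nonzero current $L_q+\lambda$, where $q$ is a flat structure on some $S'$ and $\lambda$ is a measured lamination carried by $S\setminus S'$. In particular, $\lambda$ may give weight to boundary curves of $S'$. The set of mixed structures is denoted by $\Mix(S)$.
\end{defi}

We now show that $L_q$ can be detected using only curves in $S'$.

\begin{lemma}\label{lem:split}
Let $q$ be a flat structure on $S'$. Let $\mu$ be a current with $i(\mu,\gamma)=\ell_q(\gamma)$ for every closed curve $\gamma$ that has a representative in $S'$. Then $\mu=L_q+\mu''$, where $L_q$ is carried by $S'$ and $\mu''$ is a current carried by $S\setminus S'$.
\end{lemma}

\begin{proof}
The boundary curves of $S'$ have $\ell_q=0$, so $\mu$-almost no geodesic crosses them. Hence $\mu=\mu'+\mu''$, with $\mu'$ carried by $S'$ and $\mu''$ by $S\setminus S'$. We must show that $i(\mu',\gamma)=\ell_q(\gamma)$ for all $\gamma$, and this is clear unless $\gamma$ crosses $\Sigma$.

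Let $\beta\neq\beta'$ be boundary geodesics of a component $V$ as above, and let $G$ be the set of geodesics in $V$ that separate them. These are exactly the geodesics in $V$ crossing any given geodesic arc from $\beta$ to $\beta'$. By \eqref{eq:arcs}, it suffices to prove that $\mu(G)=d_q(\beta,\beta')$.

Let $a$ and $b$ generate the stabilizers of $\beta$ and $\beta'$, and put $g_k=a^kb^k$. This element preserves $V$, so $i(\mu,g_k)=\ell_q(g_k)$. We compute both sides. For any arc $s$ from $\beta'$ to $\beta$, the $\langle g_k\rangle$-translates of $s$ and $a^ks$, joined end to end along $\partial V$, form a $g_k$-invariant path $P_k$.

First let $s$ be the geodesic of $\widehat V$ from $p_{\beta'}$ to $p_\beta$. In $\widehat V$, consecutive arcs of $P_k$ meet at an angle of at least $2\pi k/3$. For $k\ge2$ the path is therefore a geodesic, and $\ell_q(g_k)=2d_q(\beta,\beta')$.

Next let $s$ be the hyperbolic common perpendicular. A geodesic in $V$ that crosses the axis of $g_k$ must meet $P_k$, so it has a translate in $G\cup a^kG$. Thus $i(\mu,g_k)\le2\mu(G)$.

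For the converse, consider the two halves of $P_k$ that begin with $a^ks$ and $b^{-k}s$, the neighbors of $s$. By ping-pong, as $k\to\infty$ they shrink in the closed disc to an endpoint of $\beta$ and an endpoint of $\beta'$. Almost every geodesic in $G$ avoids these endpoints. For large $k$, such a geodesic crosses the axis of $g_k$ and meets $P_k$ only in $s$. So the geodesics of $G$ with these two properties have mass tending to $\mu(G)$. The same argument applied to $a^{-k}P_k$ gives the same conclusion for $a^ks$ in place of $s$. No two of the geodesics just counted are $\langle g_k\rangle$-translates of each other. Hence $i(\mu,g_k)\to2\mu(G)$, and $\mu(G)=d_q(\beta,\beta')$.
\end{proof}

\begin{rmk}
By the lemma, $L_q$ is the only current carried by $S'$ that gives the curves in $S'$ their flat lengths. It is therefore the Liouville current of $q$ used in \cite{OT21}. The unit-area normalization made there disappears on projectivizing. In \cite{OT21} the flat pieces are described both by cubic differentials and by their cone angles. We use the first description, because the angles alone do not force the holonomy to consist of rotations by multiples of $2\pi/3$.
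\end{rmk}

\subsection{Degeneration of asymptotically flat metrics}

\begin{thm}\label{thm:limit}
If $(m_n,\phi_n)$ is asymptotically flat and $L_{m_n}\to\mu\ne0$, then $\mu$ is a mixed structure.
\end{thm}

\begin{proof}
We pass to subsequences freely, and $C$ denotes constants independent of $n$. Since $|\phi_n|^{2/3}\le m_n$, facts (C1) and (C3) give
\begin{equation}\label{eq:bounds}
\|\phi_n\|\le C,\qquad\ell_{\phi_n}(\gamma_0)\le C.
\end{equation}

Let $\sigma_n$ be the hyperbolic metric of $X_n$. We use Deligne--Mumford compactness and the collar lemma in the following form (\cite[Ch.~IV]{Hum}, \cite[Ch.~4]{Bus}). There are a complete hyperbolic surface $Y$ of finite area, possibly disconnected, systems $\Sigma_n\subset X_n$ of disjoint simple closed geodesics, possibly empty, with lengths tending to zero, and diffeomorphisms $F_n\colon Y\to X_n\setminus\Sigma_n$ such that $F_n^*\sigma_n$ converges smoothly on compact sets to the metric of $Y$. The standard collar of each curve of $\Sigma_n$ is conformally a cylinder of circumference $2\pi$. After trimming one unit from each end, we write it as
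\[
A_n=\{\zeta=x+iy:\ 0\le y\le M_n\}/2\pi\Z,\qquad M_n\to\infty,
\]
and set $\rho=\min(y,M_n-y)$. For each $R$ there is a compact set $K_R\subset Y$ such that, for large $n$, the set $F_n(K_R)$ and the parts $\{\rho\ge R\}$ of the collars cover $X_n$.

\smallskip
\noindent\emph{Step 1: the differentials converge.}
For holomorphic $f$, the function $|f|^{2/3}$ is subharmonic. So the mean value inequality turns the area bound in \eqref{eq:bounds} into local uniform bounds. By Montel's theorem, $F_n^*\phi_n$ converges uniformly on compact sets to a holomorphic cubic differential $q$ on $Y$. Fatou's lemma gives $\|q\|\le\liminf\|\phi_n\|<\infty$. The mean value inequality then gives $q=o(|z|^{-3})\,dz^3$ at each puncture, so the poles have order at most two.

\smallskip
\noindent\emph{Step 2: no area is lost.}
On a collar $A_n$, write $\phi_n=f_n(\zeta)\,d\zeta^3$ and $f_n=\sum_ka_{n,k}e^{ik\zeta}$. The mean value inequality on unit discs gives $|f_n|\le C$. Evaluating the coefficients on the two boundary circles, we get $|a_{n,k}e^{ik\zeta}|\le Ce^{-|k|\rho}$. Hence $|f_n-a_{n,0}|\le Ce^{-\rho}$, and with $b_n=|a_{n,0}|^{1/3}$,
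\[
\big|\,|f_n|^{1/3}-b_n\big|\le Ce^{-\rho/3}.
\]
Every path crossing $A_n$ thus has length at least $b_nM_n-C$. Since $\gamma_0$ fills, each of its representatives crosses $A_n$, and \eqref{eq:bounds} yields $b_nM_n\le C$. Consequently
\[
\int_{\{\rho\ge R\}}|\phi_n|^{2/3}\le Cb_n^2M_n+Ce^{-2R/3}\le\frac{C}{M_n}+Ce^{-2R/3}.
\]
The rest of $X_n$ lies in $F_n(K_R)$, where the convergence is uniform. Letting $n\to\infty$ and then $R\to\infty$ shows that $\|\phi_n\|\to\|q\|$.

\smallskip
\noindent\emph{Step 3: the marking stabilizes where $q\not\equiv0$.}
Let $Y'$ be the union of the components of $Y$ on which $q\not\equiv0$. Let $\alpha$ be an essential or peripheral simple closed curve in $Y'$. Choose a compact annulus that avoids the zeros of $q$ and has core isotopic to $\alpha$. For large $n$, every path crossing its image under $F_n$ has $|\phi_n|^{2/3}$-length at least some $c_\alpha>0$. By \eqref{eq:bounds},
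\[
i(F_n(\alpha),\gamma_0)\le C/c_\alpha.
\]
As $\gamma_0$ fills, $F_n(\alpha)$ ranges over finitely many isotopy classes.

Apply this to a finite family of curves that fills $Y'$ and includes the peripheral curves. We may assume that their images are independent of $n$ up to isotopy. The peripheral curves leave finitely many possibilities for the subsurface $F_n(Y')$, so we may take it to be isotopic to a fixed $S'$. Only finitely many mapping classes of $Y'$ preserve a filling family (the Alexander method, \cite[\S2.3]{FM}). We may therefore also assume that the embeddings $F_n|_{Y'}$ are all isotopic.

Now pull back $(m_n,\phi_n)$ by diffeomorphisms isotopic to the identity, which does not change $L_{m_n}$. In this way we arrange that $F_n$ agrees with one fixed identification of $Y'$ with $S'$ on larger and larger compact sets. Then $q$ is a flat structure on $S'$, and $|\phi_n|^{2/3}\to|q|^{2/3}$ uniformly on compact subsets of $S'$.

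\smallskip
\noindent\emph{Step 4: the remainder is a lamination.}
By Lemmas \ref{lem:lengths} and \ref{lem:split}, $\mu=L_q+\lambda$ for a current $\lambda$ carried by $S\setminus S'$. By Step 2 and \eqref{eq:Lq},
\[
i(\mu,\mu)=\tfrac\pi2\lim\Area(m_n)=\tfrac\pi2\|q\|=i(L_q,L_q).
\]
Expanding the left side gives $i(\lambda,\lambda)=0$, so $\lambda$ is a measured lamination.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The space $\Flat(S)$ is invariant under scaling. So Theorem \ref{thm:limit}, with $m_n=|\phi_n|^{2/3}$, shows that its closure lies in $\Pp\Mix(S)$. By Proposition \ref{prop:surgery} and (C2), the closure contains $[L_q+\lambda]$ whenever $\lambda$ is a weighted multicurve. Weighted multicurves in $S\setminus S'$ are dense among the measured laminations carried by $S\setminus S'$, so the closure contains all of $\Pp\Mix(S)$.
\end{proof}

\section{Affine spheres and their Blaschke metrics}\label{sec:affine}

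For each $(X,\phi)\in\Q^3(S)$ there is a unique conformal metric $h$ on $X$ whose curvature satisfies Wang's equation
\begin{equation}\label{eq:wang}
\kappa_h=-1+\frac{|\phi|^2}{h^3}.
\end{equation}
It depends continuously on $(X,\phi)$, and the metrics so obtained are exactly the Blaschke metrics of the equivariant hyperbolic affine spheres \cite{Lab,Lof01}. Our $\phi$ is $\sqrt2$ times the Pick differential of \cite{OT21}. By \eqref{eq:wang}, $h$ determines $X$ and $|\phi|$, and hence $\phi$ up to a unit constant. Thus $\Blaschke(S)=\Q^3(S)/S^1$.

We need only the following known bounds (see \cite{Lof04,OT21}), whose proofs are short.

\begin{lemma}\label{lem:wang}
Let $\sigma$ be the hyperbolic metric of $X$. Then
\[
\min\kappa_h=-1,\quad\kappa_h<0,\quad h\ge\sigma,\quad h\ge|\phi|^{2/3},\quad\Area(h)\le\|\phi\|+2\pi|\chi(S)|.
\]
\end{lemma}

\begin{proof}
If $\phi=0$ then $h=\sigma$, so assume $\phi\ne0$. Put $\tau=|\phi|^2/h^3=1+\kappa_h$. Since $\phi$ has zeros, $\min\tau=0$. Away from the zeros,
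\[
\Delta_h\log\tau=6\kappa_h=6(\tau-1).
\]
At a maximum this gives $\tau\le1$, and the strong maximum principle then gives $\tau<1$. Hence $\kappa_h<0$ and $h\ge|\phi|^{2/3}$.

Writing $h=e^u\sigma$, we have $\Delta_\sigma u=-2e^u\kappa_h-2\le2e^u-2$, so $u\ge0$ at its minimum. Finally, by Gauss--Bonnet,
\[
\Area(h)-2\pi|\chi(S)|=\int_S\tau\,dA_h\le\int_S\tau^{1/3}\,dA_h=\|\phi\|.\qedhere
\]
\end{proof}

In particular, if $h_n$ is the Blaschke metric of $(X_n,\phi_n)$, then
\begin{equation}\label{eq:af}
(t_n^2h_n,\ t_n^3\phi_n)\ \text{ is asymptotically flat whenever } t_n\to0^+.
\end{equation}

\section{Limits of Blaschke metrics}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thmA}]
The map $h\mapsto[L_h]$ is continuous by (C2). If $L_{h'}=cL_h$, then $h'$ is isotopic to $c^2h$ by (C4). Both $h$ and $h'$ have minimal curvature $-1$, so $c=1$. The map is therefore injective.

\smallskip
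\noindent\emph{New limits are mixed structures.}
Let $h_n$ be the Blaschke metric of $(X_n,\phi_n)$, and suppose that $t_nL_{h_n}\to\mu\neq0$. If $\liminf t_n=0$, then $\mu$ is a mixed structure by \eqref{eq:af} and Theorem \ref{thm:limit}. Otherwise the currents $L_{h_n}$ stay in a compact set, and Lemma \ref{lem:wang} bounds both
\[
\ell_{\sigma_n}(\gamma_0)\le i(L_{h_n},\gamma_0)\qquad\text{and}\qquad\|\phi_n\|\le\tfrac2\pi\, i(L_{h_n},L_{h_n}).
\]
The length of a filling curve is a proper function on Teichm\"uller space \cite{Bon88}. So in this case $(X_n,\phi_n)$ stays in a compact subset of $\Q^3(S)$, and $[\mu]\in\Blaschke(S)$.

\smallskip
\noindent\emph{Every mixed structure is a limit.}
Fix $(X,\phi)$ with $\phi\ne0$, and let $h_t$ be the Blaschke metric of $(X,t^{-3}\phi)$. By \eqref{eq:af}, Lemma \ref{lem:lengths} with $S'=S$, and (C2), we have $tL_{h_t}\to L_\phi$ as $t\to0$. Thus $\overline{\Blaschke(S)}$ contains the image of $\Flat(S)$. By Theorem \ref{thmB} it contains $\Pp\Mix(S)$.

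\smallskip
\noindent\emph{No mixed structure comes from a Blaschke metric.}
Suppose that $L_h=L_q+\lambda$. Since $i(L_h,L_h)>0$, the subsurface $S'$ is nonempty. It has no boundary, because a boundary curve would have zero $h$-length. Hence $S'=S$ and $\lambda=0$. By (C4), the negatively curved metric $h$ is then isometric to a flat cone metric, which is impossible.

\smallskip
These three statements give $\overline{\Blaschke(S)}\setminus\Blaschke(S)=\Pp\Mix(S)$. The first and third also show that if $[L_{h_n}]\to[L_h]$, then $(X_n,\phi_n)$ stays in a compact set. Continuity and injectivity then give $h_n\to h$, so the map is an embedding. In particular, a sequence leaving every compact subset of $\Q^3(S)$ accumulates only on $\Pp\Mix(S)$.
\end{proof}

\subsection{Comparison with other work}

The tools of \cite{OT21} give more than Theorem \ref{thmA} requires: geometric limits at arbitrary base points and scales, and pointwise rates for the convergence of Blaschke metrics to flat ones. We do not recover those statements, nor do we treat the induced metrics on minimal surfaces also considered there. Limits of the holonomy representations themselves are a different question, for which we refer to \cite{Par,LTW,Rei}.

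\begin{thebibliography}{BIPP21}

\bibitem[BL18]{BL} A. Bankovic and C. J. Leininger, \emph{Marked-length-spectral rigidity for flat metrics}, Trans. Amer. Math. Soc. 370 (2018).

\bibitem[Bon86]{Bon86} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986).

\bibitem[Bon88]{Bon88} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988).

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BIPP21]{BIPP} M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. Lond. Math. Soc. 123 (2021).

\bibitem[Bus92]{Bus} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CG93]{CG} S. Choi and W. M. Goldman, \emph{Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. 118 (1993).

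\bibitem[Con18]{Con} D. Constantine, \emph{Marked length spectrum rigidity in nonpositive curvature with singularities}, Indiana Univ. Math. J. 67 (2018); arXiv:1507.04970.

\bibitem[DLR10]{DLR} M. Duchin, C. J. Leininger and K. Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010).

\bibitem[FM12]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Gol90]{Gol} W. M. Goldman, \emph{Convex real projective structures on compact surfaces}, J. Differential Geom. 31 (1990).

\bibitem[Hum97]{Hum} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves}, Birkh\"auser, 1997.

\bibitem[Lab07]{Lab} F. Labourie, \emph{Flat projective structures on surfaces and cubic holomorphic differentials}, Pure Appl. Math. Q. 3 (2007).

\bibitem[Lof01]{Lof01} J. Loftin, \emph{Affine spheres and convex $\mathbb{RP}^n$-manifolds}, Amer. J. Math. 123 (2001).

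\bibitem[Lof04]{Lof04} J. Loftin, \emph{The compactification of the moduli space of convex $\mathbb{RP}^2$ surfaces, I}, J. Differential Geom. 68 (2004).

\bibitem[LTW22]{LTW} J. Loftin, A. Tamburelli and M. Wolf, \emph{Limits of cubic differentials and buildings}, arXiv:2208.07532.

\bibitem[McM89]{McM} C. McMullen, \emph{Amenability, Poincar\'e series and quasiconformal maps}, Invent. Math. 97 (1989).

\bibitem[Ota90]{Ota90} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990).

\bibitem[Ota92]{Ota92} J.-P. Otal, \emph{Sur la g\'eom\'etrie symplectique de l'espace des g\'eod\'esiques d'une vari\'et\'e \`a courbure n\'egative}, Rev. Mat. Iberoamericana 8 (1992).

\bibitem[Ouy19]{Ouy} C. Ouyang, \emph{High energy harmonic maps and degeneration of minimal surfaces}, arXiv:1910.06999.

\bibitem[OT21]{OT21} C. Ouyang and A. Tamburelli, \emph{Limits of Blaschke metrics}, Duke Math. J. 170 (2021), 1683--1722.

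\bibitem[OT23]{OT23} C. Ouyang and A. Tamburelli, \emph{Length spectrum compactification of the $\mathrm{SO}_0(2,3)$-Hitchin component}, Adv. Math. 420 (2023), 108997.

\bibitem[Par12]{Par} A. Parreau, \emph{Compactification d'espaces de repr\'esentations de groupes de type fini}, Math. Z. 272 (2012).

\bibitem[Rei26]{Rei} C. Reid, \emph{Limits of convex projective surfaces and Finsler metrics}, J. Geom. Anal. 36 (2026).

\bibitem[RTZ13]{RTZ} M. Rupflin, P. M. Topping and M. Zhu, \emph{Asymptotics of the Teichm\"uller harmonic map flow}, Adv. Math. 244 (2013).

\end{thebibliography}

\end{document}
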